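\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\CC}{\mathbf C}
\newcommand{\PP}{\mathbf P}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\per}{\operatorname{per}}

\title{On the number of terms of hyperlogarithmic functional equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a functional identity of weight $n$ between hyperlogarithms with pairwise independent algebraic arguments has more than $(n-2)^2/(32\log_2 n)$ terms, unless all its symbols are symmetric. This applies to every functional equation of the $n$-th polylogarithm which is not a sum of equations in one variable. The same method shows that the image of a K\"ahler group in a product of $N$ surface groups, under independent holomorphic maps, is virtually conilpotent of class $O(\sqrt{N\log N})$. For general finitely presented subdirect products the class can be linear in $N$. For identities between complete antisymmetric hyperlogarithms, we obtain an exponential lower bound.
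\end{abstract}

\maketitle

\section{Introduction}

\subsection{The length of a functional equation}
The addition law of the logarithm has three terms. Abel's equation for the dilogarithm has five, and the Spence--Kummer equation for the trilogarithm has nine. Kummer's equation for $\Li_5$ has more than thirty, and the equations found by Gangl \cite{Ga} in weights $6$ and $7$ are longer still.

All these equations involve two variables. The level sets of their arguments form a planar web, of which the equation is an abelian relation (see \cite[\S6.5]{PP}). Griffiths \cite[\S4.1]{Gr} asked whether each $\Li_n$ arises in this way from a web of maximal rank. Any such web comes with a number, that of its foliations, and this raises a more basic question: \emph{how many foliations does an identity of weight $n$ require?}

Eliminating the terms one at a time shows that there are at least $n+2$ of them. We know of no general bound in the literature which is better than linear. Stronger results exist for special arguments, such as Wechsung's theorem that equations of Kummer's type stop in weight $5$ (see \cite{Ga}). The space of iterated-integral relations of a web has been studied in \cite{Pe}, and the transcendence of abelian relations in \cite{FP}. Here we show that the number of foliations grows at least quadratically, up to a logarithm.

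\subsection{Iterated integrals}
Let $C$ be a smooth complex projective curve. A \emph{logarithmic form} on $C$ is a rational $1$-form with at most simple poles. An \emph{iterated integral of weight $\le n$} is a linear combination of functions $\int\omega_1\cdots\omega_k$, where $k\le n$ and the $\omega_l$ are logarithmic. Its \emph{symbol} is the corresponding combination of the tensors $\omega_1\otimes\cdots\otimes\omega_n$, the terms with $k<n$ being dropped. For $C=\PP^1$ these functions are the hyperlogarithms.

Let $X$ be an irreducible projective variety. Dominant rational maps $U_i:X\dashrightarrow C_i$ to curves, for $i=1,\ldots,N$, are \emph{pairwise independent} if $(U_i,U_j):X\dashrightarrow C_i\times C_j$ is dominant whenever $i\neq j$. As $X$ is arbitrary, this allows algebraic arguments in any number of variables. An identity $\sum_i I_i(U_i)=0$ between iterated integrals of weight $\le n$ gives an identity between their symbols (see \S\ref{SS:symbols}):
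\begin{equation}\label{Eq:identity}
\sum_{i=1}^N U_i^*\theta_i=0 .
\end{equation}

\subsection{Main result}
Throughout the paper we set
$$b(N)=4\sqrt{N\log_2(2N)}\,.$$

\begin{thm}\label{Thm:main}
Assume that \eqref{Eq:identity} holds, with $U_1,\ldots,U_N$ pairwise independent, and that one of the $\theta_i$ is not a symmetric tensor. Then $n<2+b(N)$. In particular,
$$N>\frac{(n-2)^2}{32\log_2 n}\,.$$
\end{thm}

Symmetric symbols are those of polynomials in integrals of weight one. They have to be excluded, since they satisfy identities with $n+2$ terms (see \S\ref{S:examples}).

Equations for polylogarithms are usually written modulo products. In weight $n$, we write $F\equiv 0$ if $F$ is a linear combination of products $I_1(V_1)\cdots I_k(V_k)$, where the $V_l$ are rational maps to curves and the $I_l$ are iterated integrals whose weights are $<n$ and have sum $\le n$.

\begin{cor}\label{Cor:polylog}
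Let $\sum_k c_k\,\Li_n(x_k)\equiv0$, where $c_k\in\CC$ and the $x_k$ are nonconstant algebraic functions. Suppose that the $x_k$ fall into $N$ classes for the relation of algebraic dependence. If $n\ge 2+b(N)$, then the sum over each class is $\equiv 0$. In other words, the equation is a sum of equations in one variable.
\end{cor}

\subsection{Two further results}
The first concerns the question of Delzant and Gromov \cite{DG} on K\"ahler groups and products of surface groups, for which we refer to \cite{LI}. Write $\Gamma=\gamma_1\Gamma\supset\gamma_2\Gamma\supset\cdots$ for the lower central series of a group. By a theorem of Bridson, Howie, Miller and Short \cite{BHMS}, a subgroup of $\Gamma_1\times\cdots\times\Gamma_N$ whose projections to all pairs of factors have finite index contains $\prod_i\gamma_{N-1}\Gamma_i'$, for some subgroups $\Gamma_i'\subset\Gamma_i$ of finite index. Their examples show that a bound linear in $N$ is needed in general. In the holomorphic setting one can do much better.

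\begin{thm}\label{Thm:Kahler}
Let $X$ be a connected compact K\"ahler manifold. Let $f_i:X\to C_i$, for $1\le i\le N$ and $N\ge2$, be holomorphic maps to compact curves of genus $\ge2$, with $(f_i,f_j)$ surjective for $i\neq j$. Let $c\ge 4+2b(N)$ be an integer. Then there are subgroups $\Gamma_i'\subset\pi_1(C_i)$ of finite index such that the image of $\pi_1(X)$ in $\prod_i\pi_1(C_i)$ contains $\prod_i\gamma_c\Gamma_i'$.
\end{thm}

The second concerns the complete antisymmetric hyperlogarithms of Castravet and Pirio \cite{CP}. For $\Sigma=\{\sigma_1,\ldots,\sigma_n,\infty\}\subset\PP^1$, this is the function $AI_\Sigma$ with symbol $\bigwedge_{k=1}^n dz/(z-\sigma_k)$. In weights $1,\ldots,6$ they found identities for these functions with $3$, $5$, $10$, $27$, $126$ and $2160$ terms. Rapid growth is unavoidable:

\begin{thm}\label{Thm:anti}
Suppose that $\sum_{i=1}^N c_i\,AI_{\Sigma_i}(U_i)=0$, where $N\ge1$, the constants $c_i$ are nonzero, $|\Sigma_i|=n+1$, and the $U_i:X\dashrightarrow\PP^1$ are pairwise independent. Then
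$$N\ge \exp\big(n-\kappa\, n^{7/8}\big)$$
for an absolute constant $\kappa$.
\end{thm}

Some comments are in order.
\begin{itemize}
\item These theorems are lower bounds, and they improve on the linear bound only in large weight. They do not decide whether nontrivial identities exist in every weight, so they do not answer Griffiths' question. We do not claim that the rates are optimal.
\item Theorems \ref{Thm:main} and \ref{Thm:Kahler} come from one local statement, Proposition \ref{Prop:key}. Its proof interpolates the foliations of a short identity by a one-parameter family, each member of which carries a piece of the identity. The Castelnuovo--de Franchis theorem and its logarithmic version forbid such a family.
\item The interpolation uses sums of the form $\sum_j\pi_j/(\tau-t_j)$, a device familiar from the algebraization of webs by Blaschke, Bol and Tr\'epreau (see \cite{PP}). The auxiliary polynomials in two variables are produced as in Sudan's decoding algorithm \cite{Su}.
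\end{itemize}

\subsection{Structure of the paper}
Section \ref{S:prelim} contains what we need on symbols and on forms defining the same foliation. Theorem \ref{Thm:main} and its corollary are proved in Section \ref{S:proof}, and Theorem \ref{Thm:Kahler} in Section \ref{S:Kahler}. Section \ref{S:anti}, which is independent of these two, treats antisymmetric identities. Two explicit identities in Section \ref{S:examples} show that the hypotheses of Theorem \ref{Thm:main} are needed.

\section{Preliminaries}\label{S:prelim}

\subsection{Symbols}\label{SS:symbols}
Consider finitely many logarithmic forms on curves, and rational maps from $X$ to these curves. The pull-backs are regular on a smooth Zariski open set $Y\subset X$, and have logarithmic poles on a normal crossings compactification of $Y$. Let $H$ be their span. By Deligne \cite[\S3.2]{De}, logarithmic forms on a smooth quasi-projective variety are closed and inject into its complex cohomology. They remain logarithmic under pull-back by morphisms.

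Let $\delta_1,\ldots,\delta_n$ be loops in $Y$ with a common base point. The value of an iterated integral of weight $\le n$ on $(\delta_1-1)\cdots(\delta_n-1)$ is the pairing of its symbol with $[\delta_1]\otimes\cdots\otimes[\delta_n]$ (see \cite{Ch}). Since $H$ injects into $H^1(Y,\CC)$, an identity between functions implies the identity between their symbols in $H^{\otimes n}$.

The symbol of a product is the shuffle product of the symbols. Let $\rho$ be the endomorphism of $H^{\otimes n}$ transposed to
$$\xi_1\otimes\cdots\otimes\xi_n\longmapsto[\cdots[[\xi_1,\xi_2],\xi_3],\ldots,\xi_n],\qquad \xi_k\in H^* .$$
It is a linear combination of permutations of the factors. For $n\ge2$ its values are antisymmetric in the first two factors. By Ree's theorem, its kernel is spanned by the shuffle products of tensors of positive degree \cite[Theorem 3.1]{Re}.

\subsection{Subspaces of rank one}
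Let $Y$ be a connected complex manifold and $H$ a finite-dimensional space of holomorphic $1$-forms on $Y$. A nonzero subspace $L\subset H$ has \emph{rank one} if the $2$-form $\alpha\wedge\beta$ vanishes for all $\alpha,\beta\in L$. The condition $\alpha\wedge\beta=0$ is an equivalence relation on $H\setminus\{0\}$. Its classes, with $0$ added, are the maximal subspaces of rank one.

\begin{lem}\label{Lem:countable}
Assume that $Y$ is compact K\"ahler, or that $Y$ is quasi-projective and $H$ consists of logarithmic forms. Then $H$ has at most countably many maximal subspaces of rank one and of dimension $\ge2$.
\end{lem}

\begin{proof}
Let $L$ be such a subspace. In the compact case, the Castelnuovo--de Franchis theorem \cite{Ca} gives a holomorphic map $f:Y\to C$ onto a curve with $L\subset f^*H^0(C,\Omega^1_C)$. By maximality, $L=H\cap f^*H^1(C,\CC)$. Thus $L$ is determined by a subspace of $H^1(Y,\QQ)$.

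In the logarithmic case, take independent $\alpha,\beta\in L$. Then $\beta=g\alpha$ for a nonconstant rational function $g$, and $dg\wedge\alpha=0$ because both forms are closed. Let $Y'\subset Y$ be a dense Zariski open set on which $g$ is a smooth morphism. A form $\omega\in H$ lies in $L$ if and only if it vanishes on all the fibers of $g|_{Y'}$. Its restrictions to the fibers are logarithmic, so this happens if and only if its periods along the loops contained in these fibers vanish. Thus $L$ is determined by a subgroup of the finitely generated abelian group $H_1(Y,\ZZ)$.
\end{proof}

\subsection{Slopes}\label{SS:slopes}
Let $H_1,\ldots,H_N\subset H$ be subspaces of rank one, contained in pairwise distinct maximal ones, and fix nonzero $\alpha_j\in H_j$. Consider the pairs $x=(v_0,v_1)$ of tangent vectors at a common point of $Y$. Let $T$ be the set of those for which $\alpha_j(v_0)\ne0$ for all $j$ and the \emph{slopes}
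$$p_j(x)=\alpha_j(v_1)/\alpha_j(v_0),\qquad j=1,\ldots,N,$$
are pairwise distinct. It is the complement of a proper analytic subset in a connected manifold, hence is connected. We have
\begin{equation}\label{Eq:slope}
\alpha(v_1)=p_j(x)\,\alpha(v_0)\qquad\text{for all }\alpha\in H_j,\ x\in T .
\end{equation}

\begin{lem}\label{Lem:evaluation}
Let $K_1,\ldots,K_N$ be subspaces of a finite-dimensional vector space. Let $\theta_j\in H_j^{\otimes m}\otimes K_j$ be tensors, not all zero, with $\sum_j\theta_j=0$. Let $x_1,\ldots,x_m\in T$, not necessarily distinct. Then there are $\pi_j\in K_j$, not all zero, such that
\begin{equation}\label{Eq:evaluation}
\sum_j f\big(p_j(x_1),\ldots,p_j(x_m)\big)\,\pi_j=0
\end{equation}
for every polynomial $f$ of degree $\le1$ in each variable.
\end{lem}

\begin{proof}
Let $\pi_j$ be the contraction of $\theta_j$ with $v_0(x_1),\ldots,v_0(x_m)$. By \eqref{Eq:slope}, replacing $v_0(x_k)$ by $v_1(x_k)$ multiplies it by $p_j(x_k)$. This gives \eqref{Eq:evaluation}.

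Evaluations on tangent vectors span $H^*$. Hence the vector $(\pi_j)_j$, which is holomorphic in $(x_1,\ldots,x_m)$, is nonzero on a dense open subset of $T^m$. Approach the given point by a sequence in this subset, rescale the vectors to have norm one, and pass to a convergent subsequence.
\end{proof}

For example, take $x_1=\cdots=x_m$. Vandermonde's determinant shows that at least $m+2$ of the $\pi_j$ are nonzero. This is the linear bound mentioned in the introduction.

\section{The bound on the weight}\label{S:proof}

\subsection{}
We keep the notation of \S\ref{SS:slopes}. The manifold $Y$ is arbitrary in the following statement.

\begin{prop}\label{Prop:key}
Let $W$ be a finite-dimensional vector space, and let $K\subset H\otimes W$ be a subspace with the following property:
\begin{itemize}
\item[$(\ast)$] at most countably many maximal subspaces $L\subset H$ of rank one satisfy $K\cap(L\otimes W)\neq0$.
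\end{itemize}
Set $K_j=K\cap(H_j\otimes W)$. If $\theta_j\in H_j^{\otimes m}\otimes K_j$ are not all zero and $\sum_{j=1}^N\theta_j=0$, then $m<b(N)$.
\end{prop}

The proof occupies \S\S\ref{SS:coordinates}--\ref{SS:end}. We use induction on $N$. As $b$ is increasing, we may assume that all the $\theta_j$ are nonzero, so that $N\ge2$. Set
$$\lambda=\log_2(2N),\qquad u=\sqrt{N\lambda},\qquad d=\lfloor u\rfloor,\qquad r=\lfloor u/\lambda\rfloor .$$
Since $2\le\lambda\le N$, we have
\begin{equation}\label{Eq:parameters}
1\le r\le u/2\qquad\text{and}\qquad (d+1)(r+1)>N .
\end{equation}
We suppose that $m\ge b(N)=4u$ and seek a contradiction.

\subsection{Coordinates on the set of foliations}\label{SS:coordinates}
Call a polynomial \emph{multiaffine} if it has degree $\le1$ in each variable. For $x_1,\ldots,x_a\in T$, consider the points
$$\mathbf y_j=\big(p_j(x_1),\ldots,p_j(x_a)\big)\in\CC^a,\qquad j=1,\ldots,N .$$
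Let $a$ be the largest integer for which the $x_i$ can be chosen so that no nonzero multiaffine polynomial vanishes at all the $\mathbf y_j$. Then $2^a\le N$, so $a<\lambda\le m$. The condition holds on a dense open subset of $T^a$. We can therefore fix $x_1,\ldots,x_a$ satisfying it, and such that the contraction of each $\theta_j$ with $v_0(x_1),\ldots,v_0(x_a)$ in the first $a$ factors is a nonzero tensor $\theta_j'$.

\begin{lem}\label{Lem:zeros}
A nonzero multiaffine polynomial $R$ vanishes at $\mathbf y_j$ for at most $d+1-r$ indices $j$.
\end{lem}

\begin{proof}
By \eqref{Eq:slope} we have $\sum_jR(\mathbf y_j)\,\theta_j'=0$. Let $N'\ge1$ be the number of nonzero terms of this identity. If the lemma fails, then $N-N'\ge d+2-r>u/2$. The induction hypothesis gives
$$m-a<b(N')\le4\sqrt{N'\lambda}\le 4u-2(N-N')\sqrt{\lambda/N}<4u-\lambda .$$
This contradicts $m\ge4u$ and $a<\lambda$.
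\end{proof}

Let $x\in T$ be arbitrary. By the maximality of $a$, there are multiaffine polynomials $R_x,R_x'\in\CC[y_1,\ldots,y_a]$, not both zero, with
\begin{equation}\label{Eq:rational}
p_j(x)\,R_x(\mathbf y_j)=R_x'(\mathbf y_j)\qquad\text{for all }j .
\end{equation}
We have $R_x\ne0$, since otherwise $R_x'$ would vanish at all the $\mathbf y_j$.

\subsection{Interpolation}
Fix $x_0\in T$ and put $t_j=p_j(x_0)$. These numbers are pairwise distinct. Let $S\subset\CC[y_1,\ldots,y_a]$ be the space of polynomials of degree $\le2r$ in each variable, and let $S[t]_d$ be the space of polynomials in $t$ of degree $\le d$ with coefficients in $S$.

We have $d+2ra\le3u\le m$. So we can apply Lemma \ref{Lem:evaluation} to a sequence containing $x_0$ at least $d$ times and each of $x_1,\ldots,x_a$ at least $2r$ times. We obtain $\pi_j\in K_j$, not all zero, such that
\begin{equation}\label{Eq:moments}
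\sum_jF(t_j,\mathbf y_j)\,\pi_j=0\qquad\text{for all }F\in S[t]_d .
\end{equation}
Taking $F=1,t,\ldots,t^d$ shows that at least $d+2$ of the $\pi_j$ are nonzero.

For $\tau\in\CC\setminus\{t_1,\ldots,t_N\}$, define a linear map
$$\Phi_\tau:S\longrightarrow K,\qquad \Phi_\tau(f)=\sum_j\frac{f(\mathbf y_j)}{\tau-t_j}\,\pi_j .$$

\begin{lem}\label{Lem:kernel}
If $F\in S[t]_d$ vanishes at all the points $(t_j,\mathbf y_j)$, then $\Phi_\tau\big(F(\tau,\cdot)\big)=0$.
\end{lem}

\begin{proof}
Apply \eqref{Eq:moments} to the polynomial $\big(F(\tau,y)-F(t,y)\big)/(\tau-t)$.
\end{proof}

\subsection{Auxiliary polynomials and the choice of $\tau$}
Let $x\in T$. By \eqref{Eq:parameters}, there is a nonzero polynomial $Q_x(t,s)$, of degree $\le d$ in $t$ and $\le r$ in $s$, which vanishes at the $N$ points $(t_j,p_j(x))$. Removing repeated factors, we take it squarefree. Write
$$Q_x(t,s)=A_x(s)\,P_x(t,s),$$
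where $P_x$ has no nonconstant factor in $\CC[s]$. Thus $P_x(t,\sigma)$ is a nonzero polynomial in $t$ for every $\sigma\in\CC$. Substituting $R_x'/R_x$ for $s$ and clearing denominators, we get polynomials
$$\widetilde A_x=R_x^{\deg A_x}A_x(R_x'/R_x),\qquad \widetilde P_x=R_x^{\deg_sP_x}P_x(t,R_x'/R_x).$$
Their product has degree $\le d$ in $t$ and $\le r$ in each $y_i$. By \eqref{Eq:rational}, it vanishes at all the points $(t_j,\mathbf y_j)$. Moreover $R_x\widetilde A_x\in S$, and
\begin{equation}\label{Eq:nonzero}
\Phi_\tau\big(R_x\widetilde A_x\big)=\sum_j\frac{R_x(\mathbf y_j)^{1+\deg A_x}\,A_x\big(p_j(x)\big)}{\tau-t_j}\,\pi_j .
\end{equation}
At least $d+2$ indices have $\pi_j\neq0$. At most $d+1-r$ have $R_x(\mathbf y_j)=0$, by Lemma \ref{Lem:zeros}. At most $r$ have $A_x(p_j(x))=0$, because the slopes are distinct. Hence \eqref{Eq:nonzero} is a nonzero rational function of $\tau$.

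Let $\Lambda_x$ be the set of the ratios $\alpha(v_1)/\alpha(v_0)$, where $x=(v_0,v_1)$, the form $\alpha$ belongs to one of the subspaces $L$ in $(\ast)$, and $\alpha(v_0)\neq0$. Each $L$ contributes at most one ratio, so $\Lambda_x$ is at most countable.

Fix a countable dense subset $T_0\subset T$. All but countably many $\tau\in\CC\setminus\{t_1,\ldots,t_N\}$ satisfy the following conditions, and we fix one which does:
\begin{enumerate}
\item[(i)] for $i=1,\ldots,a$, the polynomial $q_i=Q_{x_i}(\tau,y_i)$ has degree $\deg_sQ_{x_i}$ and has no multiple root;
\item[(ii)] $\Phi_\tau(R_x\widetilde A_x)\ne0$ for all $x\in T_0$;
\item[(iii)] $P_x(\tau,\sigma)\neq0$ for all $x\in T_0$ and $\sigma\in\Lambda_x$.
\end{enumerate}

\subsection{End of the proof of Proposition \ref{Prop:key}}\label{SS:end}
Let $Z\subset\CC^a$ be the finite grid defined by $q_1=\cdots=q_a=0$. For $z\in Z$, let $e_z$ be the Lagrange polynomial equal to $1$ at $z$ and to $0$ on the rest of $Z$. It has degree $<r$ in each variable. Put $\varpi_z=\Phi_\tau(e_z)\in K$.

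By (i), successive divisions by the $q_i$ express any $f\in S$ as
$$f=\sum_{z\in Z}f(z)\,e_z+\sum_{i=1}^a q_ig_i,\qquad\text{with } q_ig_i\in S .$$
Lemma \ref{Lem:kernel}, applied to $Q_{x_i}(t,y_i)\,g_i$, gives $\Phi_\tau(q_ig_i)=0$. Therefore
\begin{equation}\label{Eq:quadrature}
\Phi_\tau(f)=\sum_{z\in Z}f(z)\,\varpi_z\qquad\text{for all }f\in S .
\end{equation}

For $x=(v_0,v_1)\in T$, let $\iota_0,\iota_1:H\otimes W\to W$ be the contractions with $v_0$ and $v_1$.

\begin{lem}\label{Lem:new-slope}
For each $x\in T_0$ there are $z\in Z$ and $\sigma\in\CC\setminus\Lambda_x$ such that $\varpi_z\ne0$ and $\iota_1\varpi_z=\sigma\,\iota_0\varpi_z$.
\end{lem}

\begin{proof}
By (ii) and \eqref{Eq:quadrature}, there is $z\in Z$ with $R_x(z)\widetilde A_x(z)\,\varpi_z\neq0$. Put $\sigma=R_x'(z)/R_x(z)$.

The polynomial $\widetilde A_x\widetilde P_xe_z$ lies in $S[t]_d$ and vanishes at all the $(t_j,\mathbf y_j)$. Lemma \ref{Lem:kernel} and \eqref{Eq:quadrature} give $\widetilde A_x(z)\widetilde P_x(\tau,z)\,\varpi_z=0$. Hence $P_x(\tau,\sigma)=0$, and $\sigma\notin\Lambda_x$ by (iii).

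By \eqref{Eq:slope} we have $\iota_1\pi_j=p_j(x)\,\iota_0\pi_j$. Together with \eqref{Eq:rational} and the definition of $\Phi_\tau$, this yields
$$\iota_1\Phi_\tau(R_xe_z)=\iota_0\Phi_\tau(R_x'e_z).$$
By \eqref{Eq:quadrature}, this equality reads $R_x(z)\,\iota_1\varpi_z=R_x'(z)\,\iota_0\varpi_z$.
\end{proof}

Since $Z$ is finite, a single point $z$ works for all $x$ in a subset $T_1\subset T_0$ whose closure has nonempty interior. Write $\sigma_x$ for the corresponding values of $\sigma$. Let $L_0\neq0$ be the smallest subspace of $H$ with $\varpi_z\in L_0\otimes W$. Then
$$\alpha(v_1)=\sigma_x\,\alpha(v_0)\qquad\text{for all }\alpha\in L_0\text{ and }x=(v_0,v_1)\in T_1 .$$
For $\alpha,\beta\in L_0$, the holomorphic function $(\alpha\wedge\beta)(v_0,v_1)$ thus vanishes on $T_1$, hence everywhere. So $L_0$ has rank one. As $0\neq\varpi_z\in K$, the maximal subspace of rank one containing $L_0$ is one of those in $(\ast)$.

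Now choose a nonzero $\alpha\in L_0$, and $x\in T_1$ with $\alpha(v_0)\neq0$. Then $\sigma_x=\alpha(v_1)/\alpha(v_0)$ lies in $\Lambda_x$, contrary to Lemma \ref{Lem:new-slope}. This proves the proposition. \qed

\subsection{Proof of Theorem \ref{Thm:main}}
Discard the terms with $\theta_i=0$. Let $H_i$ be the pull-back of a finite-dimensional space of logarithmic forms on $C_i$ containing those which occur in $\theta_i$, and let $H=\sum_iH_i$. We view $\theta_i$ as an element of $H_i^{\otimes n}$. The $H_i$ have rank one. They lie in distinct maximal subspaces of rank one, because the $U_i$ are pairwise independent.

Some transposition of the factors does not fix all the $\theta_i$. Antisymmetrize \eqref{Eq:identity} in these two factors and move them to the end. We obtain an identity whose terms lie in $H_i^{\otimes(n-2)}\otimes\bigwedge^2H_i$ and are not all zero.

Take $W=H$ and $K=\bigwedge^2H\subset H\otimes H$. Then $K\cap(L\otimes H)=\bigwedge^2L$ is nonzero only if $\dim L\geq2$, so $(\ast)$ holds by Lemma \ref{Lem:countable}. Proposition \ref{Prop:key} gives $n-2<b(N)$.

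The last inequality of the theorem follows when $2N\le n^2$, since then $\log_2(2N)\le2\log_2n$. It is obvious when $2N>n^2$. \qed

\subsection{Proof of Corollary \ref{Cor:polylog}}
The functions in the $i$-th class generate the function field of a curve $C_i$, and the resulting maps $U_i$ are pairwise independent. Let $\theta_i$ be the symbol on $C_i$ of the sum over this class. By hypothesis, $\sum_iU_i^*\theta_i$ is a combination of shuffle products, so $\sum_iU_i^*\rho(\theta_i)=0$.

By Theorem \ref{Thm:main}, each $\rho(\theta_i)$ is symmetric. It is also antisymmetric in its first two factors, hence zero. Thus $\theta_i$ is a combination of shuffle products. On a curve, every tensor of logarithmic forms is the symbol of an iterated integral. The sum over the $i$-th class is therefore a combination of products, up to terms of weight $<n$. \qed

\section{K\"ahler groups}\label{S:Kahler}

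Here $X$ and the $f_i$ are as in Theorem \ref{Thm:Kahler}. For a group $\Gamma$, we put $\gr_n\Gamma=(\gamma_n\Gamma/\gamma_{n+1}\Gamma)\otimes\CC$. These spaces form a graded Lie algebra generated in degree one.

\subsection{The graded statement}
\begin{prop}\label{Prop:graded}
The map $\gr_n\pi_1(X)\to\bigoplus_i\gr_n\pi_1(C_i)$ is surjective for $n\ge4+2b(N)$.
\end{prop}

\begin{proof}
If it is not, there are linear forms $\varphi_i$ on $\gr_n\pi_1(C_i)$, not all zero, with $\sum_i\varphi_i\circ f_{i*}=0$. Define $\theta_i\in H^1(C_i,\CC)^{\otimes n}$ by
$$\theta_i(\xi_1,\ldots,\xi_n)=\varphi_i\big([\cdots[[\xi_1,\xi_2],\xi_3],\ldots,\xi_n]\big),\qquad\xi_k\in H_1(C_i,\CC).$$
Then $\sum_if_i^*\theta_i=0$. Each $\theta_i$ is antisymmetric in its first two factors. It is also killed by the cup product of these two factors, because of the defining relation of the surface group.

Choose $i$ with $\varphi_i\ne0$, and a Lie monomial in vectors of pure Hodge type on which $\varphi_i$ does not vanish. After conjugating all the $\varphi_j$ if necessary, at least $n/2$ of its letters are of the type dual to $H^{1,0}$. By the Jacobi identity, the monomial is a combination of left-normed brackets in the same letters, all starting with a prescribed letter. Hence there is a sequence of $n$ Hodge types, starting with $(1,0)$ and containing $(1,0)$ at least $n/2$ times, for which the component of $\theta_i$ is nonzero.

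Take this component of the identity $\sum_jf_j^*\theta_j=0$. Contract the factors of type $(0,1)$ in positions $\ge3$ with linear forms on $H^{0,1}(X)$, chosen so that the $i$-th term remains nonzero. Finally move the first two factors to the end. We are in the setting of Proposition \ref{Prop:key}, with
$$H=H^{1,0}(X),\qquad H_j=f_j^*H^{1,0}(C_j),\qquad m\ge n/2-2,$$
and with one of the following choices of $W$ and $K$:
\begin{enumerate}
\item[(a)] $W=H$ and $K=\bigwedge^2H$;
\item[(b)] $W=\overline H$ and $K=\ker\big(H\otimes\overline H\to H^2(X,\CC)\big)$.
\end{enumerate}

By Lemma \ref{Lem:countable}, condition $(\ast)$ will hold if $K\cap(L\otimes W)=0$ whenever $L=\CC\alpha$ is a maximal subspace of rank one and of dimension one. This is clear in case (a). In case (b), suppose that $\alpha\wedge\bar\beta$ is exact, with $\beta\in H$ nonzero. Let $\omega$ be a K\"ahler form. Then
$$\int_X\alpha\wedge\beta\wedge\bar\alpha\wedge\bar\beta\wedge\omega^{\dim X-2}=0,$$
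so $\alpha\wedge\beta=0$ and $\beta\in L$. Thus $\alpha\wedge\bar\alpha$ is exact, which is impossible since $\alpha\neq0$.

Proposition \ref{Prop:key} now gives $n/2-2<b(N)$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:Kahler}}
Let $G$ be the image of $\pi_1(X)$. Since $(f_i,f_j)$ is surjective, the projection of $G$ to $\pi_1(C_i)\times\pi_1(C_j)$ has finite index. By the result of \cite{BHMS} recalled in the introduction, there are subgroups $\Gamma_i\subset\pi_1(C_i)$ of finite index with $\prod_i\gamma_{N-1}\Gamma_i\subset G$. Replacing the $C_i$ and $X$ by the corresponding finite \'etale covers, we may assume that $\Gamma_i=\pi_1(C_i)$.

Put $\Pi_i=\Gamma_i/\gamma_{N-1}\Gamma_i$ and $\Pi=\prod_i\Pi_i$. Then $G$ is the preimage of a subgroup $\overline G$ of the finitely generated nilpotent group $\Pi$. By Proposition \ref{Prop:graded}, the image of $\gamma_n\overline G$ in $\gamma_n\Pi/\gamma_{n+1}\Pi$ has finite index for every $n\ge c$. By descending induction, $\gamma_c\overline G$ has finite index in $\gamma_c\Pi$.

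It follows that $\overline G$ contains a characteristic subgroup $\Delta_i$ of finite index in $\gamma_c\Pi_i$. The group $\Pi_i/\Delta_i$ is residually finite. So it has a subgroup of finite index which meets the finite group $\gamma_c\Pi_i/\Delta_i$ trivially. The preimage $\Gamma_i'\subset\Gamma_i$ of this subgroup satisfies $\gamma_c\Gamma_i'\subset G$. \qed

\section{Antisymmetric identities}\label{S:anti}

We prove Theorem \ref{Thm:anti}. As in \cite[\S3]{CP}, we evaluate the identity on $n$-tuples of residues along components of the fibers. Every tuple which occurs in one term must also occur in another, and we bound the proportion that a single other term can account for.

\subsection{}
We may assume that $X$ is smooth and that the $U_i$ are morphisms. Degrees of divisors are taken with respect to a fixed projective embedding. Let $D_i$ be the degree of a fiber of $U_i$. If $E$ is a component of a fiber of $U_i$ over $\Sigma_i$, let $m_i(E)$ be its multiplicity in that fiber. For all other prime divisors set $m_i(E)=0$. The function
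$$\mu_i(E)=m_i(E)\deg(E)/D_i$$
is a probability distribution on the components of each fiber over $\Sigma_i$.

Up to a factor depending only on $n$, the value of the symbol of $AI_{\Sigma_i}(U_i)$ on the residues along $E_1,\ldots,E_n$ is $\pm\prod_km_i(E_k)$ if these divisors lie over $n$ distinct points of $\Sigma_i$. It is $0$ otherwise.

Number the terms so that $|c_i|D_i^n$ is largest for $i=1$, and fix $n$ points $\sigma_1,\ldots,\sigma_n$ of $\Sigma_1$. For any components $E_k$ of $U_1^{-1}(\sigma_k)$, the identity gives
\begin{equation}\label{Eq:domination}
\prod_{k=1}^n\mu_1(E_k)\le\sum_j\ \prod_{k=1}^n\mu_j(E_k),
\end{equation}
where the sum is over those $j\ne1$ for which the $E_k$ lie over distinct points of $\Sigma_j$.

For $j\neq1$, $1\le k\le n$ and $s\in\Sigma_j$, let $\mathcal E_{ks}$ be the set of common components of $U_1^{-1}(\sigma_k)$ and $U_j^{-1}(s)$. Define an $n\times(n+1)$ matrix $B^{(j)}$ by
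$$B^{(j)}_{ks}=\sum_{E\in\mathcal E_{ks}}\sqrt{\mu_1(E)\mu_j(E)} .$$
Take square roots in \eqref{Eq:domination} and use their subadditivity. Multiply by $\prod_k\mu_1(E_k)^{1/2}$ and sum over all $(E_1,\ldots,E_n)$. We get
\begin{equation}\label{Eq:permanents}
1\le\sum_{j=2}^N\per B^{(j)},
\end{equation}
where the permanent is the sum over the injections $\{1,\ldots,n\}\to\Sigma_j$.

\subsection{}
Fix $j\neq1$ and write $B=B^{(j)}$. Let $\eta_k$ be the sum and $\beta_k$ the largest entry of its $k$-th row.

\begin{lem}\label{Lem:rows}
One has $\sum_k\eta_k^2\le n+1$ and $\sum_k\beta_k^4\le8$.
\end{lem}

\begin{proof}
By the Cauchy--Schwarz inequality, $\eta_k^2$ is at most the $\mu_j$-mass of the components of $U_1^{-1}(\sigma_k)$. The total mass of $\mu_j$ is $n+1$, whence the first inequality.

Put $w_{ks}=\sum_{E\in\mathcal E_{ks}}\min(\mu_1(E),\mu_j(E))$. Writing $\mu_1\mu_j=\min(\mu_1,\mu_j)\max(\mu_1,\mu_j)$ and using Cauchy--Schwarz again, we get $B_{ks}^2\le2w_{ks}$. It remains to show that $\sum_{k,s}w_{ks}^2\le2$.

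Take two general linear curve sections of $X$, and push them forward to $\PP^1\times\PP^1$ by the surjective map $(U_1,U_j)$. The two cycles have no common component, and their intersection number is $2D_1D_j$. Each $E\in\mathcal E_{ks}$ gives $\deg E$ parametrized branches of each cycle at $(\sigma_k,s)$, along which the two local coordinates vanish to orders $m_1(E)$ and $m_j(E)$. By the Newton polygon, branches of orders $(e_1,e_2)$ and $(e_1',e_2')$ meet with multiplicity at least $\min(e_1e_2',e_2e_1')$. The local intersection number at $(\sigma_k,s)$ is therefore at least
$$D_1D_j\sum_{E,E'\in\mathcal E_{ks}}\min\big(\mu_1(E)\mu_j(E'),\,\mu_j(E)\mu_1(E')\big)\ \ge\ D_1D_j\,w_{ks}^2 .$$
Summing over $k$ and $s$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:anti}}
Br\`egman's theorem \cite{Br} states that a square matrix of zeros and ones with row sums $l_k\geq1$ has permanent at most $\prod_k(l_k!)^{1/l_k}$. We pass to nonnegative matrices by a convexity argument, in the spirit of \cite{So}.

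We may assume that no row of $B$ is zero. Put $l_k=\lceil\eta_k/\beta_k\rceil\le n+1$. The $k$-th row of $B$ is bounded entrywise by $\beta_k$ times a convex combination of indicator vectors of sets with $l_k$ elements. Adding a row of ones makes $B$ square without changing its permanent. By multilinearity,
$$\per B\le(n+1)\prod_{k=1}^n\beta_k\,(l_k!)^{1/l_k} .$$
The estimate $l!\le e\sqrt l\,(l/e)^l$ implies $(l!)^{1/l}\le l/e+\sqrt l$. Since $l_k\beta_k\le\eta_k+\beta_k$, the $k$-th factor is at most
$$\frac{\eta_k+\beta_k}{e}+\sqrt{\beta_k(\eta_k+\beta_k)} .$$
By Lemma \ref{Lem:rows}, the mean of the $\eta_k$ is at most $\sqrt{1+1/n}$ and the mean of the $\beta_k$ is at most $(8/n)^{1/4}$. By Cauchy--Schwarz, the mean of the $n$ factors is thus at most $1/e+O(n^{-1/8})$. The inequality between the arithmetic and geometric means gives
$$\per B\le\exp\big(-n+O(n^{7/8})\big),$$
with an absolute implied constant. The theorem follows from \eqref{Eq:permanents}. \qed

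\section{Two short identities}\label{S:examples}

Finite differences show that neither hypothesis on the symbols in Theorem \ref{Thm:main} can be dropped. First, for $x,y>0$ one has
$$\sum_{j=0}^{n+1}(-1)^j\binom{n+1}{j}\log^n\big(xy^j\big)=0 .$$
This identity has weight $n$ and $n+2$ pairwise independent arguments. Its forms are logarithmic, but its symbols are symmetric.

Next, put $u_j=x+jy$. The tensor $(du_j)^{\otimes(n-1)}\otimes d(u_j^2)$ is a polynomial of degree $n+1$ in $j$, so
$$\sum_{j=0}^{n+2}(-1)^j\binom{n+2}{j}\,(du_j)^{\otimes(n-1)}\otimes d(u_j^2)=0 .$$
There are $n+3$ terms, and for $n\geq2$ none is symmetric. Here the forms are not logarithmic. Accordingly condition $(\ast)$ fails: for every $\tau\in\CC$, the forms $d(x+\tau y)$ and $d\big((x+\tau y)^2\big)$ span a subspace of rank one. It is this kind of family that the proof of Proposition \ref{Prop:key} extracts from a short identity.

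\end{document}
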